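# On Deciding the Individual Surrogate Paradox from Heterogeneous Trials

Claude

*Autonomous unpublished manuscript*

## Abstract

A surrogate endpoint misleads at the individual level when the treatment harms more patients on the primary outcome than on the surrogate. A single trial generally only bounds these two harm rates, because each depends on the joint distribution of two potential outcomes. We show that a few trials can identify this distribution. Consider an endpoint with $K$ levels and a second, continuous endpoint. We assume that, within principal strata of the first, the distributions of the second agree across trials up to an unknown increasing transformation, which may be different in every arm of every trial. Baseline risks, treatment effects and measurement scales are thus unrestricted, and no monotone response, copula or parametric model is imposed. We prove that $\max(4,2K-1)$ trials generically identify the joint distribution of the first endpoint's potential outcomes in every trial, that this number cannot be lowered, and that the distribution can be estimated at the parametric rate. Four trials therefore identify the harm rate on a binary endpoint. Seven trials and a third endpoint decide the individual surrogate paradox for a binary surrogate and a binary outcome. Under exact homogeneity, where only local identification was known, we obtain a closed form from three trials.

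**Keywords:** Harm rate; Identification; Meta-analysis; Principal stratification; Surrogate endpoints.

## 1. Introduction

Clinical trials often rely on a surrogate endpoint because the outcome of real interest takes years to observe. For example, disease-free survival stands in for overall survival in colon cancer, and glycated hemoglobin stands in for the complications of diabetes. Such a substitution can mislead even when it passes the classical tests. Chen et al. (2007) showed that a treatment may improve the surrogate, and the surrogate improve the outcome, while the average effect on the outcome is negative. The criteria of Prentice (1989), Frangakis and Rubin (2002) and Lauritzen (2004) do not prevent this. Ju and Geng (2010) and VanderWeele (2013) developed further conditions at the population level.

Ma et al. (2021) moved the question to the level of individuals. They compared the proportions of patients harmed on the two endpoints, defined the individual surrogate paradox, and derived sharp bounds for binary variables. Two difficulties remain. The harm rate on the surrogate enters their criteria through a limit that the analyst must supply, and the bounds can be too wide to reach a conclusion. They asked for assumptions that would improve both bounds, and for methods that handle continuous non-strong surrogates.

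Both difficulties arise because no patient is observed under both treatments. A common remedy is to restrict the joint distribution of the potential outcomes directly, through monotonicity or other support restrictions (Tian and Pearl, 2000; Koch and Imai, 2026) or through a specified copula (Jiang and Ding, 2021; Liang, 2026). Another is a parametric mixture model for a secondary outcome (Luo et al., 2026).

The work closest to ours uses variation between trials or covariate levels. Jiang et al. (2016) assumed that the outcome has the same distribution in all trials within each principal stratum of a binary surrogate. Without monotonicity they showed that three trials are necessary, but they obtained only local identification and no closed form. Shingaki and Kuroki (2023) used proxy covariates to identify response types without monotonicity, and Trangucci et al. (2022) combined such a covariate with multiple sites. Wu and Mao (2025) and Shahn and Madigan (2025) assumed that the distribution of the treated outcome given the untreated outcome is invariant. Each of these results needs some conditional distribution to be exactly the same across trials or covariate levels. This is a strong requirement. Trials differ in background care, dose and assay, which is why meta-analyses usually give each trial its own baseline hazard and treatment effect.

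In this paper, we prove that harm rates remain identified when every arm of every trial reports the second endpoint on its own unknown scale. We determine the exact number of trials that generic identification requires, and we prove a stability inequality that yields root-$n$ estimation. The unknown transformation is a device familiar from the changes-in-changes model of Athey and Imbens (2006), where it is learned from a group of stable composition. Here there is no such group, so the transformations and the compositions of the trials must be recovered together.

The rest of the paper is arranged as follows. Section 2 gives the notation. Section 3 examines what existing assumptions reveal about the harm rate. Section 4 contains the main theorems and the resulting criterion. Section 5 gives a numerical illustration, and Section 6 is a discussion. All proofs are in the Supplementary Materials.

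## 2. Preliminaries

Let $T\in\{0,1\}$ denote the treatment, $S$ the surrogate and $Y$ the primary outcome, with potential values $S_t$ and $Y_t$. Larger values are better. There are $N$ randomized trials, and $P_r$ denotes probability in trial $r$. The trials may also be centers or baseline subgroups of one study. The harm rates are
$$\mathrm{HR}_r(T\to S)=P_r(S_0>S_1),\qquad \mathrm{HR}_r(T\to Y)=P_r(Y_0>Y_1).$$

**Definition 1.** The individual surrogate paradox is present in trial $r$ if $\mathrm{HR}_r(T\to Y)>\mathrm{HR}_r(T\to S)$.

Equivalently, $\mathrm{HR}_r(T\to S)\le c_1<\mathrm{HR}_r(T\to Y)$ for some $c_1$, as in Definition 2 of Ma et al. (2021). We allow $T$ to affect $Y$ directly, and we allow unmeasured confounding of $S$ and $Y$.

We state the theory for an endpoint $X\in\{0,\dots,K-1\}$, with $K\ge2$, and a second endpoint $Z$. It will be applied in three settings:

- **(I)** $X=S$ and $Z=Y$, as with tumor response and survival time.
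- **(II)** $X=Y$ and $Z=S$, as with a clinical event and a continuous biomarker.
- **(III)** $X$ encodes the pair $(S,Y)$, and $Z$ is a third endpoint.

By randomization, the data determine the distribution of $(X_t,Z_t)$ under $P_r$ for each $t$ and $r$. A *model* is a list of $N$ joint distributions of $(X_0,X_1,Z_0,Z_1)$. A quantity is *identified* under a condition if all models that satisfy the condition and yield the observed distributions give it the same value.

The proportions of the principal strata form the vectors
$$\pi_{ij}=\big(P_r(X_0=i,X_1=j)\big)_{r=1}^N\in\mathbb R^N .$$
Let $\Pi_i$ be the $N\times K$ matrix with columns $\pi_{i0},\dots,\pi_{i,K-1}$, and let $V_i$ be its column space. Let $\Pi^j$ be the matrix with columns $\pi_{0j},\dots,\pi_{K-1,j}$, and let $W_j$ be its column space. The vector $a_i=\sum_j\pi_{ij}=(P_r(X_0=i))_r$ is observed.

**Definition 2.** The trials are in *general position* if

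- (G1) for each $(i,j)$, the $2K-1$ vectors $\pi_{kl}$ with $k=i$ or $l=j$ are linearly independent;
- (G2) every $K\times K$ submatrix of every $\Pi_i$ and every $\Pi^j$ is nonsingular.

"Almost every $\pi$" refers to Lebesgue measure on the product of the $N$ probability simplices. If $N\ge2K-1$, almost every $\pi$ is in general position. Indeed, each requirement holds when a suitable minor is nonzero. That minor is a nonzero polynomial, as one sees by concentrating different trials on different strata.

## 3. Existing Assumptions and the Harm Rate

### 3.1 Randomization alone

If nothing links the trials, every coupling of the two observed distributions in a trial is compatible with the data. Additional trials then say nothing about the harm rates in the first, and one is left with bounds such as those of Ma et al. (2021).

### 3.2 Homogeneity

Jiang et al. (2016) linked the trials by the following assumption.

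**Condition 1 (homogeneity).** The distribution $Q^t_{ij}$ of $Z_t$ given $X_0=i$ and $X_1=j$ is the same in all trials.

Here $Z$ may take values in any measurable space. Let $V_i^{\rm obs}$ be the span of the observed vectors $(P_r(X_0=i,Z_0\in B))_r$ over all measurable sets $B$. Define $W_j^{\rm obs}$ in the same way from $(P_r(X_1=j,Z_1\in B))_r$. Our first step is to show that homogeneity gives global identification.

**Proposition 1.** *Assume Condition 1, and suppose that for all $i,j$,*
$$\dim V_i^{\rm obs}=\dim W_j^{\rm obs}=K,\qquad \dim(V_i^{\rm obs}\cap W_j^{\rm obs})=1. \tag{1}$$
*Then $V_i^{\rm obs}=\bigoplus_j(V_i^{\rm obs}\cap W_j^{\rm obs})$, and $\pi_{ij}$ is the $j$th component of $a_i$ in this direct sum. Thus $\pi$ is identified, and so are all the $Q^t_{ij}$.*

*Moreover, (1) holds if (G1) holds and each of the families $(Q^0_{ij})_j$ and $(Q^1_{ij})_i$ is linearly independent.*

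For a binary $X$ and three trials, let $\nu_i$ and $\mu_j$ be normal vectors of the observed planes $V_i^{\rm obs}$ and $W_j^{\rm obs}$ in $\mathbb R^3$. The three harm rates are then
$$\pi_{10}=\frac{a_1\cdot\mu_1}{(\nu_1\times\mu_0)\cdot\mu_1}\;\nu_1\times\mu_0 . \tag{2}$$
Hence the three trials that Jiang et al. (2016) showed to be necessary are also generically sufficient.

Proposition 1 compares the same event $\{Z\in B\}$ across trials. It no longer applies if the trials have different baseline hazards or differently calibrated assays. We now remove this restriction.

## 4. New Criteria for the Individual Surrogate Paradox

**Condition 2 (ordinal homogeneity).** The endpoint $Z$ is real valued. There are increasing homeomorphisms $F^t_{ij}$ of $[0,1]$ and continuous distribution functions $H^t_r$ such that
$$P_r(Z_t\le z\mid X_0=i,X_1=j)=F^t_{ij}\big(H^t_r(z)\big).$$

All of these functions are unknown. The condition holds if $Z_t=g_{tr}(\xi_t)$ in trial $r$, where the $g_{tr}$ are arbitrary increasing homeomorphisms and $\xi_t$ satisfies Condition 1 with continuous distributions of common support. For example, it allows any stratified transformation model, without specifying the link. It places no restriction on $\pi$. Apart from continuity, it places none on the marginal distribution of $Z$ in any arm of any trial.

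In each arm, the $K^2$ functions $F^t_{ij}$ form a curve $F^t:[0,1]\to\mathbb R^{K^2}$. A trial shows an unknown linear image of this curve with an unknown parametrization. To use Proposition 1, we must find which points correspond in the different trials. The next property rules out a false correspondence.

**Definition 3.** A curve $F:[0,1]\to\mathbb R^{K^2}$ is *rigid* if it satisfies no relation
$$A_1F(y_1(\tau))+\dots+A_pF(y_p(\tau))=0\quad\text{for all }\tau\in J, \tag{3}$$
in which $1\le p\le N$, the constant $p\times pK^2$ matrix $A=(A_1,\dots,A_p)$ has rank $p$, $J$ is a nondegenerate interval, and the $y_b:J\to(0,1)$ are continuous and strictly increasing with pairwise disjoint ranges.

Relation (3) asks $p$ equations in $p$ unknowns to have a whole path of solutions. We need to exclude this for all matrices $A$ at once, since a competing model is free to choose $A$.

We use the following notion of a generic curve. Fix any baseline $F^\circ$ whose components are increasing homeomorphisms of $[0,1]$ and are $C^2$ on $(0,1)$. Fix any continuous $\psi$ that vanishes at $0$ and $1$ and is positive and $C^2$ in between. For any integer $\ell\ge2N(N^2K^2+1)$, put
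$$F_\theta=F^\circ+\psi\,q_\theta, \tag{4}$$
where $q_\theta$ is a vector of $K^2$ polynomials of degree less than $\ell$, with coefficients $\theta$. Call $\theta$ *admissible* if the components of $F_\theta$ are strictly increasing.

For example, take $F^\circ_{ij}(y)=y$ and $\psi(y)=y(1-y)$. Then all small $\theta$ are admissible, and (4) gives all polynomial distribution functions of degree at most $\ell+1$.

**Proposition 2.** *In every family (4), the curve $F_\theta$ is rigid for Lebesgue almost every $\theta$.*

The use of polynomial perturbations follows Hunt et al. (1992), and the proof is an elementary form of multijet transversality (Golubitsky and Guillemin, 1973). We can now state the main result.

**Theorem 1.** *Assume Condition 2 and let $N\ge\max(4,2K-1)$. Suppose that the trials are in general position and that $F^0$ and $F^1$ are rigid. Then, whatever the $H^t_r$ are, the following are identified in every trial: the joint distribution of $(X_0,X_1)$, and the distributions of $Z_0$ and of $Z_1$ within each principal stratum.*

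*In particular, if $F^0$ and $F^1$ come from families (4) with coefficients $\theta^0$ and $\theta^1$, the conclusion holds for almost every $\pi$ and almost every admissible $(\theta^0,\theta^1)$.*

Only the true model has to be generic. Its competitors range over all models satisfying Condition 2, and they need not be smooth, rigid or in general position.

The number of trials cannot be reduced. We say that the strata *overlap* if, within each arm, the $K^2$ measures $dF^t_{ij}$ are bounded by constant multiples of one another. Under Condition 1 we require the same of the $Q^t_{ij}$.

**Theorem 2.** *(a) Let $N\le2K-2$. Fix a trial $r$ and a function $\omega(i,j)$ that is not of the form $\alpha(i)+\beta(j)$. For almost every $\pi$, and whenever the strata overlap, $E_r\{\omega(X_0,X_1)\}$ is not identified under Condition 2. The same is true under Condition 1. In particular, the harm rate is not identified.*

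*(b) Let $K=2$ and $N=3$. For almost every $\pi$ there is a $\gamma>0$ with the following property. If all the $F^t_{ij}$ are $C^1$ on $[0,1]$ with derivatives within $\gamma$ of $1$, then under Condition 2 the harm rate on $X$ is not identified in any trial.*

Both parts apply to all small $\theta$ in the polynomial family above. Thus $\max(4,2K-1)$ is exactly the smallest $N$ for which the generic statement in Theorem 1 holds. Under Condition 1, with an endpoint $Z$ having at least $K$ values, the corresponding number is $2K-1$. The unknown transformations cost one extra trial when $K=2$, and none when $K\ge3$.

Identification is also stable. For two models $P$ and $\tilde P$, let
$$\Delta(\tilde P,P)=\max_{r,t,x}\ \sup_z\big|\tilde P_r(X_t=x,Z_t\le z)-P_r(X_t=x,Z_t\le z)\big| .$$
This distance involves only observed distributions. Let $\mathcal M_\kappa$ be the class of all models that satisfy Condition 2 and have every stratum proportion at least $\kappa$.

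**Theorem 3.** *Assume Condition 2, let $N\ge\max(4,2K-1)$, and let $F^0,F^1$ come from families (4). For almost every $\pi$, almost every admissible $(\theta^0,\theta^1)$, and every $0<\kappa\le\min\pi_{ij}(r)$, there is a constant $C$, not depending on the $H^t_r$, such that*
$$\|\tilde\pi-\pi\|\le C\,\Delta(\tilde P,P)\qquad\text{for all }\tilde P\in\mathcal M_\kappa. \tag{5}$$

*Consequently, suppose that every arm supplies a random sample of at least $n$ patients. Let $\hat\pi$ come from a member of $\mathcal M_\kappa$ that minimizes the distance $\Delta$ to the empirical distributions to within $n^{-1/2}$. Then $\|\hat\pi-\pi\|=O_P(n^{-1/2})$.*

This is a minimum distance estimator in the sense of Wolfowitz (1957), and it involves no smoothing.

We now return to the paradox. In settings (I) and (II), the harm rate on $X$ is the identified number $h_r=\sum_{i>j}\pi_{ij}(r)$. For the harm rate on $Z$, we apply the classical two-marginal bounds within the identified strata. Write $P_{rij}$ for $P_r(\cdot\mid X_0=i,X_1=j)$, and put
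$$L_r=\sum_{i,j}\pi_{ij}(r)\,\sup_z\{P_{rij}(Z_1\le z)-P_{rij}(Z_0\le z)\},$$
$$U_r=\sum_{i,j}\pi_{ij}(r)\,\inf_z\{P_{rij}(Z_0>z)+P_{rij}(Z_1<z)\}.$$

**Proposition 3.** *Assume the hypotheses of Theorem 1, or those of Proposition 1 with a binary or continuous $Z$. Then $L_r$ and $U_r$ are identified. They are the infimum and supremum of $\mathrm{HR}_r(T\to Z)$ over the compatible models.*

**Criterion 1.** Under these hypotheses, the following hold in trial $r$.

1. In setting (I), the paradox is absent if $U_r\le h_r$ and present if $L_r>h_r$.
2. In setting (II), the paradox is absent if $h_r\le L_r$ and present if $h_r>U_r$.
3. In setting (III), both harm rates are identified, so the paradox is always decided.

In settings (I) and (II), if $L_r<h_r<U_r$, then Proposition 3 shows that both answers are compatible with the data. No limit $c_1$ needs to be supplied in any setting.

Setting (II) identifies the harm rate on a binary primary outcome from four trials with a continuous, non-strong surrogate. In setting (III) with binary $S$ and $Y$ we have $K=4$, so seven trials identify the whole distribution of $(S_0,S_1,Y_0,Y_1)$. This includes $P_r(S_0=S_1,Y_0\ne Y_1)$, the proportion violating causal necessity, which Ma et al. (2021) bounded by a further constant $c_3$.

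## 5. Numerical Illustration

We illustrate the criterion on constructed data with binary $S$ and $Y$. We use setting (I) and Condition 1, so that the calculation can be done by hand. The table gives the distribution of $(S,Y)$ in percent.

| Trial | Arm | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ |
|---|---|---|---|---|---|
| 1 | control | 30 | 30 | 18 | 22 |
| 2 | control | 20 | 20 | 26 | 34 |
| 3 | control | 38 | 32 | 16 | 14 |
| 1 | treated | 20 | 20 | 21 | 39 |
| 2 | treated | 16 | 14 | 17 | 53 |
| 3 | treated | 32 | 28 | 19 | 21 |

The dimensions in (1) hold. We may take $\nu_1=(-9,5,2)$, $\mu_0=(0,-2,1)$ and $\mu_1=(-13,6,9)$, and we have $a_1=(0.4,0.6,0.3)$. Formula (2) gives
$$\pi_{10}=\frac{1.1}{99}\,(9,9,18)=(0.1,0.1,0.2).$$
In trial 1, the strata $00,01,10,11$ therefore have proportions $0.3,0.3,0.1,0.3$. Their probabilities of $Y=1$ are $0.2,0.8,0.4,0.6$ under control and $0.6,0.4,0.2,0.9$ under treatment.

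In this trial the average effects on $S$ and $Y$ are $0.20$ and $0.07$, so the surrogate gives the correct sign. Even with the correct value $c_1=0.1$, Proposition 1 of Ma et al. (2021) gives only $0\le\mathrm{HR}_1(T\to Y)\le0.41$. Proposition 3 gives $[0.14,0.31]$. Since $0.14>h_1=0.1$, the individual surrogate paradox is present.

## 6. Discussion

Differences between trials in their mix of principal strata carry information about individual harm. We have shown that this information survives arbitrary changes of scale in each arm of each trial, and we have determined how many trials are needed to extract it.

Condition 2 is a substantive assumption that randomization does not guarantee, and it means something different in each of the three settings. Like the criteria of Ma et al. (2021), ours concern trials in which both endpoints were measured.

The generic hypotheses also exclude some special models. General position fails if a stratum is empty in all trials, as under exact monotonicity. Rigidity fails if two strata have the same distribution of $Z$, and one should expect the constant in (5) to be large near such models. Exact proportional hazards curves are not rigid either, because they are self-similar, although almost all of their perturbations in (4) are. Whether such curves are themselves identified under Condition 2 remains open, as does efficient estimation.

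## Supplementary Materials

Arguments that concern one arm are written for the control arm, with the superscript $t$ omitted. The treated arm is handled by exchanging $i$ and $j$. For $x\in\mathbb R^{K^2}$ we write $x_i=(x_{ij})_j\in\mathbb R^K$, and similarly $F_i=(F_{ij})_j$. The entrywise product is $\odot$, and $\mathbf 1$ is a vector of ones.

### The proof of Proposition 1

In any model satisfying Condition 1,
$$\big(P_r(X_0=i,Z_0\in B)\big)_r=\sum_j Q^0_{ij}(B)\,\pi_{ij}. \tag{S1}$$
Hence $V_i^{\rm obs}\subseteq V_i$. Since $\dim V_i\le K$, (1) forces $V_i^{\rm obs}=V_i$, and the vectors $(\pi_{ij})_j$ form a basis of this space. Likewise $W_j^{\rm obs}=W_j$.

Thus $\pi_{ij}$ is a nonzero element of the line $V_i^{\rm obs}\cap W_j^{\rm obs}$. This gives the direct sum, and $a_i=\sum_j\pi_{ij}$ is the decomposition of $a_i$ in it. The numbers $Q^0_{ij}(B)$ are then the coordinates of the observed vector (S1) in a known basis. The same applies to $Q^1_{ij}$.

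If the measures $(Q^0_{ij})_j$ are linearly independent, the vectors $(Q^0_{ij}(B))_j$ span $\mathbb R^K$, so $V_i^{\rm obs}=V_i$. Similarly $W_j^{\rm obs}=W_j$. By (G1), both spaces have dimension $K$ and their sum has dimension $2K-1$. This gives (1).

For (2), note that $\nu_1\times\mu_0$ spans $V_1\cap W_0$ and so is a nonzero multiple of $\pi_{10}$. Since $\pi_{11}\in W_1$, we have $a_1\cdot\mu_1=\pi_{10}\cdot\mu_1$. This number is nonzero because $\pi_{10}\notin W_1$, so it determines the multiple. ∎

### The proof of Proposition 2

We use the following fact.

**Lemma S1.** *Let a matrix $G(\eta)$ and a vector $c(\eta)$ be $C^1$ functions of $\eta$ in an open subset of $\mathbb R^d$. The set of $\theta\in\mathbb R^q$ such that $G(\eta)\theta=c(\eta)$ for some $\eta$ with $\operatorname{rank}G(\eta)>d$ has measure zero.*

*Proof.* At such an $\eta$, some minor of order $d+1$ is nonzero. On the open set where that minor is nonzero, the corresponding equations express $d+1$ coordinates of $\theta$ as a $C^1$ function of $\eta$ and the other $q-d-1$ coordinates. So $\theta$ lies in a $C^1$ image of an open subset of $\mathbb R^{q-1}$, which is a null set. There are finitely many minors. ∎

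Suppose that $F=F_\theta$ is not rigid, and choose a relation (3) with $p$ as small as possible. For $I\subseteq\{1,\dots,p\}$, let $A_I=(A_b)_{b\in I}$.

*Step 1: $\operatorname{rank}A_I\ge|I|$ for every nonempty $I$.* This holds when $|I|=p$. Suppose that $\operatorname{rank}A_I=k<|I|<p$. Choose a $(p-k)\times p$ matrix $B$ of full row rank with $BA_I=0$. Then $BA$ has rank $p-k$, and its blocks indexed by $I$ vanish. Any $p-|I|$ of its rows give a relation (3) in the $p-|I|$ remaining variables. This contradicts the choice of $p$.

*Step 2: equations for the derivative.* For each $\tau\in J$, the point $y(\tau)=(y_b(\tau))_b$ is a non-isolated zero of the $C^1$ map $y\mapsto\sum_bA_bF(y_b)$ from $(0,1)^p$ to $\mathbb R^p$. By the inverse function theorem, the Jacobian is singular there. Hence $\sum_bw_bA_bF'(y_b(\tau))=0$ for some $w\ne0$. We scale $w$ so that its first nonzero entry is $1$.

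*Step 3: counting.* Let $m=N^2K^2+1$, and take distinct $\tau_1,\dots,\tau_m\in J$. The $mp$ points $y_{kb}=y_b(\tau_k)$ are distinct. Let $w^k$ be the vector from Step 2 at $\tau_k$, and let $I_k$ be its support. Then, for $k=1,\dots,m$,
$$\sum_{b=1}^pA_bF_\theta(y_{kb})=0,\qquad \sum_{b\in I_k}w^k_bA_bF_\theta'(y_{kb})=0. \tag{S2}$$

Fix $p$ and $I_1,\dots,I_m$, for which there are finitely many choices. Let $\eta$ consist of the entries of $A$, the points $y_{kb}$, and the free entries of the $w^k$. Its dimension is
$$d=p^2K^2+mp+\sum_k(|I_k|-1).$$
The system (S2) has the form $G(\eta)\theta=c(\eta)$. Both $G$ and $c$ are $C^1$, because $F^\circ$ and $\psi$ are $C^2$.

Since $2mp\le\ell$ and $\psi>0$ on $(0,1)$, Hermite interpolation shows that the values and first derivatives of $\psi q_\theta$ at the points $y_{kb}$ can be prescribed arbitrarily. By Step 1, therefore,
$$\operatorname{rank}G(\eta)=\sum_k(\operatorname{rank}A+\operatorname{rank}A_{I_k})\ge mp+\sum_k|I_k|=d+m-p^2K^2>d .$$
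By Lemma S1, the non-rigid $\theta$ lie in a finite union of null sets. ∎

### The proof of Theorem 1

Let $\tilde P$ be any model satisfying Condition 2, and mark its ingredients with a tilde. Put
$$\Gamma_{ir}=\sum_j\pi_{ij}(r)F_{ij},\qquad M_r=\sum_i\Gamma_{ir},\qquad \varphi_r=M_r^{-1}\circ\tilde M_r .$$
The functions $M_r$ and $\tilde M_r$ are convex combinations of increasing homeomorphisms of $[0,1]$. Hence they and $\varphi_r$ are increasing homeomorphisms.

*Step 1: comparing the two models.* We claim that, with $\Delta=\Delta(\tilde P,P)$,
$$\big|\Gamma_{ir}(\varphi_r(\tau))-\tilde\Gamma_{ir}(\tau)\big|\le(K+1)\Delta\qquad(0<\tau<1). \tag{S3}$$
Choose $z$ with $\tilde H_r(z)=\tau$, and let $y=H_r(z)$. By the definition of $\Delta$, $|\Gamma_{ir}(y)-\tilde\Gamma_{ir}(\tau)|\le\Delta$. Summing over $i$ gives $|M_r(y)-M_r(\varphi_r(\tau))|\le K\Delta$. The increments of $\Gamma_{ir}$ lie between zero and those of $M_r$, so $|\Gamma_{ir}(y)-\Gamma_{ir}(\varphi_r(\tau))|\le K\Delta$. This proves (S3).

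Now suppose that the two models have the same observed distributions, so that $\Delta=0$. Then
$$\big(\Gamma_{ir}(\varphi_r(\tau))\big)_{r=1}^N=\tilde\Pi_i\tilde F_i(\tau)\in\tilde V_i,\qquad \dim\tilde V_i\le K. \tag{S4}$$

*Step 2: all the $\varphi_r$ coincide.* Let $p$ be the largest number of distinct values among $\varphi_1(\tau),\dots,\varphi_N(\tau)$ for $\tau\in(0,1)$, and let it be attained at $\tau_0$. Partition the trials into groups $R_1,\dots,R_p$ according to their values at $\tau_0$.

On a small interval $J$ around $\tau_0$, functions from different groups have disjoint ranges by continuity. Functions from the same group are equal on $J$ by the maximality of $p$. Write $y_b$ for the common function of group $R_b$, and $b(r)$ for the group containing $r$.

Suppose that $p\ge2$. Define a linear map $\Lambda:(\mathbb R^{K^2})^p\to\bigoplus_i\mathbb R^N/\tilde V_i$ by
$$\Lambda(x^1,\dots,x^p)_i=\Big(\sum_j\pi_{ij}(r)\,x^{b(r)}_{ij}\Big)_{r=1}^N+\tilde V_i .$$
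By (S4), $\Lambda\big(F(y_1(\tau)),\dots,F(y_p(\tau))\big)=0$ on $J$.

By (G2), the $i$th component of $\Lambda$ has rank $s=\sum_b\min(|R_b|,K)$ before the quotient is taken. The quotient lowers this rank by at most $K$. Different values of $i$ involve disjoint sets of coordinates, so
$$\operatorname{rank}\Lambda\ge K(s-K).$$
Note that $N\ge\max(4,2K-1)\ge K+2$. There are two cases.

- If every $|R_b|\le K$, then $s=N$. Since $(K-1)N\ge(K-1)(K+2)\ge K^2$, we get $K(s-K)\ge N\ge p$.
- If some $|R_b|>K$, then $s\ge K+p-1$, and so $K(s-K)\ge2(p-1)\ge p$.

In both cases $\operatorname{rank}\Lambda\ge p$. Choosing $p$ independent rows of a matrix of $\Lambda$ gives a relation (3), contrary to rigidity. Hence $p=1$, and all the $\varphi_r$ equal one function $\varphi$.

*Step 3: conclusion.* Equation (S4) now reads
$$\Pi_iF_i(y)=\tilde\Pi_i\tilde F_i(\varphi^{-1}(y)),\qquad 0<y<1 .$$
The corresponding identity holds in the treated arm, with its own $\varphi$. Thus $(\pi,F)$ and $(\tilde\pi,\tilde F\circ\varphi^{-1})$ define two models with a second endpoint in $[0,1]$. Both satisfy Condition 1, and they have the same observed distributions.

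Rigidity with $p=1$ shows that the components of each $F^t$ are linearly independent. Together with (G1), this allows us to apply Proposition 1, which gives $\tilde\pi=\pi$ and $\tilde F=F\circ\varphi$.

Finally, $M_r\circ H_r=\tilde M_r\circ\tilde H_r$ gives $H_r=\varphi\circ\tilde H_r$. Hence $\tilde F_{ij}\circ\tilde H_r=F_{ij}\circ H_r$, as required. The generic statement follows from Proposition 2 and the remark after Definition 2. ∎

### The proof of Theorem 2

**Part (a).** For almost every $\pi$, all entries are positive and all the matrices $\Pi_i,\Pi^j$ have rank $\min(N,K)$. Let $\mathcal T(\pi)$ be the space of arrays $\delta=(\delta_{ij})$ of vectors in $\mathbb R^N$ such that
$$\sum_j\delta_{ij}=0,\qquad\sum_i\delta_{ij}=0,\qquad\delta_{ij}\in V_i\cap W_j\qquad\text{for all }i,j.$$
Equivalently, there are $K\times K$ matrices $A_i$ and $B_j$ with
$$(\delta_{ij})_j=\Pi_iA_i,\qquad(\delta_{ij})_i=\Pi^jB_j,\qquad A_i\mathbf 1=B_j\mathbf 1=0. \tag{S5}$$
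To obtain these matrices, solve for their first $K-1$ columns and take the last column to be minus the sum of the others.

*Step 1: $\mathcal T(\pi)\ne\{0\}$.* Arrays with zero row and column sums form a space of dimension $N(K-1)^2$. If $N\le K$, there is no further constraint. If $K<N\le2K-2$, each of the $2K$ rows and columns imposes at most $(K-1)(N-K)$ further constraints. Hence
$$\dim\mathcal T(\pi)\ge(K-1)\{2K^2-N(K+1)\}\ge2(K-1)>0 .$$

*Step 2: some element of $\mathcal T(\pi)$ changes the functional.* Consider the statement that $\sum_{i,j}\omega(i,j)\delta_{ij}(r)=0$ for all $\delta\in\mathcal T(\pi)$. It says that appending one equation to the linear system (S5) does not increase its rank. The coefficients are polynomials in $\pi$, so both ranks are constant almost everywhere. For each $\omega$, the statement therefore holds for almost every $\pi$ or fails for almost every $\pi$.

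Let $\Omega$ be the linear space of those $\omega$ for which it holds almost everywhere. Permuting the trials, the values of $i$, or the values of $j$ preserves both Lebesgue measure and the form of (S5). Hence $\Omega$ does not depend on $r$, and it is invariant under separate permutations of $i$ and of $j$.

Suppose that $\Omega$ contains an $\omega$ that is not of the form $\alpha(i)+\beta(j)$. Then
$$\omega(i,j)-\omega(i',j)-\omega(i,j')+\omega(i',j')\ne0$$
for some $i,i',j,j'$. Antisymmetrizing $\omega$ in $i,i'$ and then in $j,j'$ gives a nonzero multiple of $(e_i-e_{i'})(e_j-e_{j'})^\top$, where the $e_i$ are unit vectors. The permutations of this matrix span all matrices with zero row and column sums. So, for almost every $\pi$, each matrix $(\delta_{ij}(r))_{ij}$ with $\delta\in\mathcal T(\pi)$ is orthogonal to itself. This contradicts Step 1.

Thus, for the $\omega$ of the theorem and almost every $\pi$, some $\delta\in\mathcal T(\pi)$ has $\sum_{i,j}\omega(i,j)\delta_{ij}(r)\ne0$.

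*Step 3: a competing model.* For small $\varepsilon$, set
$$\tilde\pi=\pi+\varepsilon\delta,\qquad\tilde F_i=(I+\varepsilon A_i)^{-1}F_i,\qquad\tilde H_r=H_r,$$
and use $B_j$ in the same way in the treated arm. Then $\tilde\pi$ is a probability distribution in each trial. Also $\tilde\Pi_i\tilde F_i=\Pi_iF_i$, so the observed distributions are unchanged.

We have $\tilde F_i(0)=0$, and $\tilde F_i(1)=\mathbf 1$ because $A_i\mathbf 1=0$. By overlap, each increment of $\tilde F_{ij}$ is at least half of the corresponding increment of $F_{ij}$ when $\varepsilon$ is small. So Condition 2 holds, while the functional changes for $\varepsilon\ne0$. Under Condition 1, the same construction applies with the measures $Q^t_{ij}$ in place of $F^t_{ij}$.

**Part (b).** Let $s_i=\pi_{i1}/a_i$, with entrywise division. For almost every $\pi$, all entries are positive and $\mathbf 1,s_0,s_1$ are linearly independent in $\mathbb R^3$. The same holds with the arms exchanged. Put
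$$\pi^\varepsilon_{ij}=\pi_{ij}+(-1)^{i+j}\varepsilon\mathbf 1,\qquad\nu_i^\varepsilon=\pi_{i0}^\varepsilon\times\pi_{i1}^\varepsilon .$$
This preserves the distributions of $X_0$ and $X_1$ and changes every harm rate by $-\varepsilon$.

Extend $F$ as a $C^1$ function slightly beyond $[0,1]$. With $y_1=\tau$ and $\Gamma_{ir}$ as above, consider the two equations
$$\sum_{r=1}^3\nu_i^\varepsilon(r)\,\Gamma_{ir}(y_r)=0,\qquad i=0,1, \tag{S6}$$
in the unknowns $y_2,y_3$. At $\varepsilon=0$ they are solved by $y_2=y_3=\tau$. The Jacobian there has entries $\nu_i^0(r)\Gamma_{ir}'(\tau)$, for $i=0,1$ and $r=2,3$.

If all $F_{ij}'$ equal $1$, the rows of this Jacobian are the last two entries of $\nu_0^0\odot a_0$ and $\nu_1^0\odot a_1$. The vector $\nu_i^0\odot a_i$ is nonzero and orthogonal to $\mathbf 1$ and $s_i$, so the two vectors are not proportional. Since each sums to zero, the Jacobian is nonsingular. For small $\gamma$, it is therefore nonsingular at every $\tau\in[0,1]$ whenever all $F_{ij}'$ are within $\gamma$ of $1$. We also take $\gamma<1$.

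By the implicit function theorem and the compactness of $[0,1]$, for small $\varepsilon$ the system (S6) has a unique solution $y_r=\varphi_r^\varepsilon(\tau)$ near the diagonal. Each $\varphi_r^\varepsilon$ tends to the identity in $C^1$ as $\varepsilon\to0$. The points $(0,0,0)$ and $(1,1,1)$ solve (S6), the latter because $a_i=\pi^\varepsilon_{i0}+\pi^\varepsilon_{i1}$. By uniqueness, $\varphi_r^\varepsilon$ fixes $0$ and $1$, so it is an increasing homeomorphism.

By (S6), we may define $F_i^\varepsilon$ through
$$\Pi_i^\varepsilon F_i^\varepsilon(\tau)=\big(\Gamma_{ir}(\varphi_r^\varepsilon(\tau))\big)_r .$$
Then $F^\varepsilon(0)=0$, $F^\varepsilon(1)=\mathbf 1$, and $F^\varepsilon\to F$ in $C^1$. Hence its components are increasing homeomorphisms for small $\varepsilon$. With $H_r^\varepsilon=(\varphi_r^\varepsilon)^{-1}\circ H_r$, the triple $(\pi^\varepsilon,F^\varepsilon,H^\varepsilon)$ reproduces the observed control distributions. The same construction, with the same $\pi^\varepsilon$, reproduces the treated distributions. ∎

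### The proof of Theorem 3

We may assume that $\pi$ is positive and in general position, and that both curves are rigid. Let $\rho_i$ be the orthogonal projection onto $V_i^\perp$.

*Step 1: a linear system.* Given pairs $(x^k,v^k)\in\mathbb R^{K^2}\times\mathbb R^{K^2}$ for $k=1,\dots,m$, consider
$$\rho_i\{(\Pi_iv_i^k)\odot u^k\}=E_ix_i^k\qquad\text{for all }i,k. \tag{S7}$$
The unknowns are linear maps $E_i:\mathbb R^K\to V_i^\perp$ and vectors $u^k\in\mathbb R^N$ with first entry zero. We claim that, for almost every $\pi$, some choice of $m\le2K^2$ pairs makes zero the only solution.

Suppose first that $K\ge3$. For almost every $\pi$, the column spaces of any two of the stochastic matrices $\operatorname{diag}(a_i)^{-1}\Pi_i$ meet only in the constant vectors. Indeed, these matrices vary freely. Two of them side by side have the maximal rank $2K-1$ when their rows include all $(e_j^\top,e_l^\top)$ with $j=0$ or $l=0$.

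Take every $v^k=\mathbf 1$, and let $x^k$ run through the unit vectors. If $x^k$ lies in block $i$, the equations for two other blocks force $u^k$ to be constant, and hence zero. The equation for block $i$ then gives $E_ix_i^k=0$. Thus all the $E_i$ vanish.

Suppose next that $K=2$, and put $s_i=\pi_{i1}/a_i$, so that $V_i=a_i\odot\operatorname{span}(\mathbf 1,s_i)$. As $N\ge4$, the vectors $\mathbf 1,s_0,s_1,s_0\odot s_1$ are linearly independent for almost every $\pi$.

For each unit vector $x$, lying in block $i$ say, use two pairs. Both have $v_{1-i}=(1,1)$; one has $v_i=(1,1)$ and the other has $v_i=(0,1)$. The equations for block $1-i$ give $u=\alpha\mathbf 1+\beta s_{1-i}$ and $u'=\alpha'\mathbf 1+\beta's_{1-i}$ for the two unknown vectors. Those for block $i$ give
$$E_ix_i\equiv\beta\,a_i\odot s_{1-i}\equiv\beta'\,a_i\odot s_0\odot s_1\pmod{V_i}.$$
Linear independence forces $\beta=\beta'=0$. Hence $u=u'=0$ and $E_ix_i=0$. This proves the claim.

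Some maximal minor of (S7) is therefore a nonzero polynomial in the pairs. Fix distinct $y_1,\dots,y_m\in(0,1)$. By Hermite interpolation, the affine map $\theta\mapsto(F_\theta(y_k),F_\theta'(y_k))_k$ is onto. So, for almost every $\theta$, the system (S7) with $x^k=F(y_k)$ and $v^k=F'(y_k)$ has only the zero solution. We assume this for both arms.

*Step 2: compactness.* Suppose that (5) fails. Then there is a sequence of competitors $\tilde P\in\mathcal M_\kappa$, and possibly of functions $H^t_r$, along which $\tilde\pi\ne\pi$ and $\Delta/\|\tilde\pi-\pi\|\to0$. In particular $\Delta\to0$. We suppress the sequence index.

Replacing $(\tilde F,\tilde H_r)$ by $(\tilde F\circ g^{-1},g\circ\tilde H_r)$, where $g=K^{-2}\sum_{i,j}\tilde F_{ij}$, does not change the model. We may thus assume that $\sum_{i,j}\tilde F_{ij}(\tau)=K^2\tau$. Then every $\tilde F_{ij}$ is $K^2$-Lipschitz, and the difference quotients of $\tilde M_r$ are at least $\kappa K^2$.

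By the Arzelà–Ascoli theorem, we may pass to a subsequence on which $\tilde\pi$ converges and, in both arms, $\tilde F$ and the $\varphi_r$ converge uniformly. The limits of the $\varphi_r$ are increasing homeomorphisms, and the limits of the $\tilde F_{ij}$ are continuous distribution functions. By (S3), the limits satisfy (S4).

These are the only properties of the competitor that the proof of Theorem 1 used to obtain a common $\varphi$ and $\tilde\pi=\pi$. Consequently,
$$\tilde\pi\to\pi,\qquad u^k:=\big(\varphi_r(\varphi_1^{-1}(y_k))-y_k\big)_r\to0 .$$

*Step 3: linearization.* Since $\tilde\Pi_i\to\Pi_i$, we eventually have $\tilde V_i=\{\Pi_ix+E_ix:x\in\mathbb R^K\}$ for linear maps $E_i:\mathbb R^K\to V_i^\perp$ that tend to zero. Apply (S3) at $\tau=\varphi_1^{-1}(y_k)$ and expand around $y_k$. For some $x\in\mathbb R^K$, depending on $i$ and $k$,
$$\Pi_iF_i(y_k)+(\Pi_iF_i'(y_k))\odot u^k+o(\|u^k\|)=\Pi_ix+E_ix+O(\Delta).$$
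Projecting onto $V_i$ shows that $x\to F_i(y_k)$. Projecting onto $V_i^\perp$ then gives
$$\rho_i\{(\Pi_iF_i'(y_k))\odot u^k\}-E_iF_i(y_k)=o(\|u\|+\|E\|)+O(\Delta).$$
By Step 1, the left sides together form a fixed injective linear function of $(u,E)$. Hence $\|u\|+\|E\|=O(\Delta)$.

Let $\delta=\tilde\pi-\pi$. Since $\tilde\pi_{ij}\in\tilde V_i$ and $\|E_i\|=O(\Delta)$, the vector $\delta_{ij}$ lies within $O(\Delta)$ of $V_i$. The treated arm shows that it also lies within $O(\Delta)$ of $W_j$. Moreover, $\sum_j\delta_{ij}=\tilde a_i-a_i=O(\Delta)$.

The linear map
$$\delta\mapsto\Big((\delta_{ij}+V_i)_{ij},\ (\delta_{ij}+W_j)_{ij},\ \big(\textstyle\sum_j\delta_{ij}\big)_i\Big)$$
is injective. Indeed, by (G1), an element of its kernel has each $\delta_{ij}$ proportional to $\pi_{ij}$, and the vectors $(\pi_{ij})_j$ are independent. Therefore $\|\delta\|=O(\Delta)$, a contradiction. This proves (5).

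Finally, let $\mathbb P_n$ denote the empirical distributions and $\hat P$ the fitted model. The true model belongs to $\mathcal M_\kappa$, so
$$\Delta(\hat P,P)\le2\Delta(\mathbb P_n,P)+n^{-1/2}.$$
The sets $\{X=x,Z\le z\}$ form a Vapnik–Chervonenkis class, so $\Delta(\mathbb P_n,P)=O_P(n^{-1/2})$. The rate now follows from (5). ∎

### The proof of Proposition 3

Let $A$ and $B$ have given distributions, both continuous or both binary. Over all couplings, the infimum of $P(A>B)$ is $\sup_z\{P(B\le z)-P(A\le z)\}$, and its supremum is $\inf_z\{P(A>z)+P(B<z)\}$. For continuous distributions this is the theorem of Makarov (1982); see also Fan and Park (2010). For binary distributions these are the Fréchet bounds.

By Theorem 1 or Proposition 1, all compatible models have the same $\pi$ and the same distributions of $Z_0$ and of $Z_1$ within each stratum. Neither the observed distributions nor Conditions 1 and 2 involve the coupling of $Z_0$ and $Z_1$ within a stratum. These couplings may therefore be chosen freely and separately. Averaging the bounds above with weights $\pi_{ij}(r)$ gives $L_r$ and $U_r$. ∎
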